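\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\K}{\mathcal K}
\newcommand{\ka}{\kappa}
\newcommand{\lb}{\lambda}

\begin{document}
\title{RAPIDLY ROTATING WHITE DWARFS WITHOUT LINEARIZATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strauss and Wu showed that every non-rotating white dwarf lies in a connected set of rotating solutions of the Euler--Poisson system, all of the same mass, along which the densities or the supports are unbounded. We give a short, self-contained proof based on Schauder's fixed point theorem. It uses no linearized operator, no degree theory and no differentiation of the mass with respect to the central density. A supplementary estimate shows that the densities stay bounded, so it is always the supports that become unbounded.
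\end{abstract}

\maketitle

\section{Introduction}

In a white dwarf, gravity is balanced by the pressure of a degenerate electron gas. With the physical constants normalized, the pressure at density $\rho$ is
\begin{equation}\label{eos}
p(\rho)=\int_0^{\rho^{1/3}}\frac{\sigma^4}{\sqrt{1+\sigma^2}}\,d\sigma .
\end{equation}
Let the star turn about the $x_3$-axis with angular velocity $\ka\,\omega(r)$, where $r=\sqrt{x_1^2+x_2^2}$, the profile $\omega$ is given, and $\ka$ is a parameter. The steady Euler--Poisson equations are satisfied if, for some constant $\alpha$,
\begin{equation}\label{EP}
h(\rho)=\Big[\frac1{|\cdot|}*\rho+\ka^2\int_0^r t\,\omega^2(t)\,dt+\alpha\Big]_+\quad\text{in }\real^3 .
\end{equation}
Here $h$ is the enthalpy, given by $h'(\rho)=p'(\rho)/\rho$ and $h(0)=0$.

The radial solutions with $\ka=0$ go back to Chandrasekhar \cite{Ch}. Rotating solutions of prescribed mass were obtained as energy minimizers by Auchmuty and Beals \cite{AB}. Strauss and Wu constructed connected families of them, first for slow rotation \cite{SW17} and then globally \cite{SW19}; see also the survey \cite{Wu}. They treated the white dwarf in \cite{SW20}, whose main result can be summarized as follows. The precise statement is Theorem \ref{main}.

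\begin{theorem}\label{informal}
Let $\rho_0$ be a non-rotating white dwarf of mass $M$, and let $\omega$ satisfy \eqref{om1}--\eqref{om2}. There is a set $\K$ of solutions $(\rho,\ka,\alpha)$ of \eqref{EP} with mass $M$ such that
\begin{itemize}
\item $\K$ is connected in $C^1_c(\real^3)\times\real\times\real$;
\item the non-rotating star belongs to $\K$;
\item the densities or the supports are unbounded on $\K$.
\end{itemize}
\end{theorem}

The proof in \cite{SW20} applies a global implicit function theorem on an increasing sequence of domains in a weighted space. This requires the linearization at $\rho_0$ to be invertible and loops to be excluded. Its non-radial kernel is removed by the spherical harmonic analysis of \cite{SW17,SW19}. Its radial kernel is removed by showing that the mass has nonzero derivative with respect to the central density, through an oscillation lemma, a virial identity and an energy identity. Loops are excluded by the same fact together with the symmetry theorem of \cite{GNN}.

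Our purpose is to show that the linear theory can be omitted. We confine the star to a ball, cap its density, and let the mass constraint determine $\alpha$. What remains is a compact map of a convex set into itself. Such a map can be continued globally once it has only one fixed point at $\ka=0$. Uniqueness, in turn, follows in a few lines from the monotonicity of $p(\rho)/\rho^{4/3}$, if stars are compared at equal enclosed mass. Section 2 sets up the map, Section 3 proves uniqueness, and Section 4 completes the proof. Section 5, which is not needed for Theorem \ref{informal}, rules out unbounded densities.

The ingredients have the following sources. The two cutoffs appear in the variational setting of \cite{AB}, and the map is a version of the self-consistent field iteration \cite{OM}. The continuation principle is essentially Browder's \cite{Br}; the idea of deriving it from an ordinary fixed point theorem is due to Solan and Solan \cite{SS}. Radial symmetry is proved by moving planes \cite{GNN}, in the integral form of \cite{CLO}. For the untruncated radial problem, uniqueness at given mass goes back to Lieb and Yau \cite{LY}, and polytropes are studied in the mass variable in \cite{ZF}. Our comparison combines the textbook scaling explanation of the exponent $4/3$ with Krasnosel'skii's uniqueness argument for concave operators \cite{Kr}. Lemma \ref{bounds} rearranges estimates from \cite{SW19,SW20}, and is proved in full.

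\section{Preliminaries}

From \eqref{eos} we get $h(\rho)=\sqrt{1+\rho^{2/3}}-1$. The function
\[
f(t)=h^{-1}(t_+)=(2t_++t_+^2)^{3/2}
\]
belongs to $C^1(\real)$, and $(p\circ f)'=f$. The substitution $\sigma=\rho^{1/3}\tau$ shows that
\begin{equation}\label{key}
\frac{p(\rho)}{\rho^{4/3}}=\int_0^1\frac{\tau^4\,d\tau}{\sqrt{\rho^{-2/3}+\tau^2}}\quad\text{is strictly increasing in }\rho>0 .
\end{equation}
Write $U_\rho=\frac1{|\cdot|}*\rho$. If $\rho$ is bounded and vanishes for $|x|>R$, then $U_\rho\in C^1(\real^3)$ and
\begin{equation}\label{pot}
\|U_\rho\|_\infty\le 2\pi R^2\|\rho\|_\infty,\qquad \|\nabla U_\rho\|_\infty\le 4\pi R\|\rho\|_\infty .
\end{equation}

Put $j(r)=\int_0^r t\,\omega^2(t)\,dt$, regarded also as a function of $x$, and $j_\infty=\sup j$. The hypotheses of \cite{SW20} are
\begin{gather}
t\,\omega^2(t)\in L^1(0,\infty),\qquad \omega^2\text{ is not compactly supported},\label{om1}\\
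\lim_{r\to\infty}r\,(j_\infty-j(r))=0 .\label{om2}
\end{gather}
By \eqref{om1}, $j(r)<j_\infty<\infty$ for every $r$. As is implicit in \cite{SW20}, we take $j\in C^1(\real^3)$, which holds if $\omega$ is continuous. (Equation \eqref{EP} forces this inside any rotating $C^1$ star. Without it, Theorem \ref{main} and its proof hold with $C_c$ in place of $C^1_c$.)

A \emph{solution} is a triple $(\rho,\ka,\alpha)\in C^1_c(\real^3)\times\real^2$, with $\rho$ axisymmetric and even in $x_3$, such that
\begin{equation}\label{sol}
\rho=f(u)\ \text{ in }\real^3,\qquad u:=U_\rho+\ka^2j+\alpha,\qquad \int_{\real^3}\rho\,dx=M .
\end{equation}
Throughout, $(\rho_0,0,\alpha_0)$ is a given radial solution, and $M>0$ is its mass.

We now truncate the problem. Let $B=\{|x|<R\}$ contain the support of $\rho_0$, and let $L>\max\rho_0$. Then $M<L|B|$. Set $f_L=\min(f,L)$ and
\[
X=\Big\{\rho\in C(\overline B)\ \Big|\ \rho\text{ is axisymmetric and even in }x_3,\ 0\le\rho\le L,\ \int_B\rho\,dx=M\Big\}.
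\]
This is a closed convex subset of $C(\overline B)$. Its elements are extended by zero outside $\overline B$, possibly with a jump.

\begin{lemma}\label{map}
For each $(\rho,\ka)\in X\times\real$ there is exactly one $\alpha=\alpha(\rho,\ka)$ for which
\[
T(\rho,\ka):=f_L(U_\rho+\ka^2j+\alpha)\big|_{\overline B}
\]
belongs to $X$. The maps $\alpha$ and $T$ are continuous, and $T$ sends $X\times[0,\bar\ka]$ into a compact subset of $X$ for every $\bar\ka>0$.
\end{lemma}

\begin{proof}
Let $V=U_\rho+\ka^2j$, which has the required symmetries. The integral $\int_Bf_L(V+\alpha)\,dx$ is continuous and nondecreasing in $\alpha$, and runs from $0$ to $L|B|$. So it takes the value $M$. When it does, the continuous integrand is neither identically $0$ nor identically $L$, and so lies strictly between them on an open set. Since $f_L$ is strictly increasing on $[0,h(L)]$, this $\alpha$ is unique.

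By monotonicity, changing $V$ by at most $\epsilon$ in the supremum norm changes $\alpha$ by at most $\epsilon$. As $f_L$ is Lipschitz, \eqref{pot} shows that $\alpha$ and $T$ are continuous and that $T(X\times[0,\bar\ka])$ is equicontinuous. The Arzel\`a--Ascoli theorem gives the compactness.
\end{proof}

We will use two standard facts.
\begin{itemize}
\item \emph{Schauder's theorem} \cite[Corollary 11.2]{GT}. A continuous map of a nonempty closed convex subset of a Banach space into a compact subset of itself has a fixed point.
\item \emph{Separation} (see \cite[Theorem 6.1.23]{En}). If a connected component $\Gamma$ of a compact metric space lies in an open set $G$, then $\Gamma\subset A\subset G$ for some set $A$ that is both open and closed.
\end{itemize}

\section{Uniqueness of the Non-rotating Solution}

Since the cutoffs do not affect $\rho_0$, it is a fixed point of $T(\cdot,0)$, and $\alpha(\rho_0,0)=\alpha_0$. This section is devoted to the following statement.

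\begin{lemma}\label{unique}
The only fixed point of $T(\cdot,0)$ in $X$ is $\rho_0$.
\end{lemma}

We first reduce it to one dimension.

\begin{lemma}\label{radial}
Every fixed point $\rho$ of $T(\cdot,0)$ is radial.
\end{lemma}

\begin{proof}
Write $U=U_\rho$ and fix a unit vector $e$. For $0\le\lb\le R$ let $H_\lb=\{x\cdot e\ge\lb\}$, and let $x^\lb$ be the reflection of $x$ in $\partial H_\lb$. Then
\[
U(x^\lb)-U(x)=2(x\cdot e-\lb)\,Q(x,\lb),\qquad Q(x,\lb):=-\int_0^1\partial_eU\big(x+t(x^\lb-x)\big)\,dt .
\]
Because $Q$ is continuous, so is $q(\lb)=\min\{Q(x,\lb)\mid x\in\overline B\cap H_\lb\}$ on $[0,R]$. Also $q(R)=-\partial_eU(Re)>0$, since all the mass lies in $\{y\cdot e<R\}$.

Suppose that $0\le\lb<R$ and $q(\lb)\ge0$. Reflection maps $\overline B\cap H_\lb$ into $\overline B$, where $\rho$ is a nondecreasing function of $U$, and $\rho=0$ outside $\overline B$. Hence
\begin{equation}\label{refl}
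\rho(y^\lb)\ge\rho(y)\quad\text{for all }y\in H_\lb .
\end{equation}
Let $x\in\overline B$ with $x\cdot e>\lb$. With $a=|x-y|=|x^\lb-y^\lb|$ and $b=|x^\lb-y|=|x-y^\lb|$, we have
\[
U(x^\lb)-U(x)=\int_{H_\lb}\Big(\frac1a-\frac1b\Big)\big(\rho(y^\lb)-\rho(y)\big)\,dy,\qquad
\frac1a-\frac1b=\frac{4(x\cdot e-\lb)(y\cdot e-\lb)}{ab(a+b)} .
\]
Wherever the integrand is nonzero, $y^\lb\in\overline B$ by \eqref{refl}, and so $a,b\le2R$. Therefore
\[
Q(x,\lb)\ge\frac1{8R^3}\int_{H_\lb}(y\cdot e-\lb)\big(\rho(y^\lb)-\rho(y)\big)\,dy
=\frac1{8R^3}\int_{\real^3}(\lb-y\cdot e)\rho(y)\,dy=\frac{\lb M}{8R^3},
\]
where we used $\rho(-y)=\rho(y)$. By continuity in $x$, it follows that $q(\lb)\ge\lb M/(8R^3)$.

Thus $q$ has no zero in $(0,R]$. So $q(0)\ge0$, and \eqref{refl} holds with $\lb=0$. Replacing $e$ by $-e$ gives equality. Hence $\rho$ is symmetric about every plane through the origin.
\end{proof}

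\begin{proof}[Proof of Lemma \ref{unique}]
Let $\rho=f_L(u)$ on $\overline B$ be a fixed point, where $u=U_\rho+\alpha$. It is a function of $s=|x|$. If $m(s)$ is the mass within radius $s$, then $u'=-m/s^2$ by Newton's theorem, so $\rho$ is nonincreasing.

Define the pressure on $\overline B$ by $P=\int_0^uf_L(t)\,dt$. It equals $p(\rho)$ where $\rho<L$, and is at least $p(L)$ where $\rho=L$. Thus $\rho=g(P)$ with $g=\min(p^{-1},L)$. By \eqref{key}, $g(P)/P^{3/4}$ is the minimum of two strictly decreasing functions, so
\begin{equation}\label{sub}
g(\Lambda^{-4}P)>\Lambda^{-3}g(P)\qquad\text{for }\Lambda>1,\ P>0 .
\end{equation}
On the support of $\rho$ we take $m\in[0,M]$ as the independent variable. The equations $m'=4\pi s^2\rho$ and $P'=-\rho m/s^2$ become
\begin{equation}\label{lag}
s(m)^3=\frac3{4\pi}\int_0^m\frac{d\mu}{g(P(\mu))},\qquad
P(m)=P(M)+\int_m^M\frac{\mu\,d\mu}{4\pi s(\mu)^4}.
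\end{equation}
Here $P(M)\ge0$. If $s(M)<R$, then $P(M)=0$, because $\rho$ is continuous on $\overline B$.

We claim that for any two fixed points,
\begin{equation}\label{comp}
P_1(M)\ge P_2(M)\quad\Longrightarrow\quad s_1\le s_2\ \text{ on }[0,M].
\end{equation}
The ratio $s_1/s_2$ extends continuously to $[0,M]$, with the value $[g(P_2(0))/g(P_1(0))]^{1/3}$ at $m=0$. Suppose that its maximum $\Lambda$ exceeds $1$. The second equation in \eqref{lag} gives $P_1\ge\Lambda^{-4}P_2$. By \eqref{sub}, $g(P_1)>\Lambda^{-3}g(P_2)$ on $[0,M)$. The first equation in \eqref{lag} then gives $s_1/s_2<\Lambda$ on $(0,M]$, and the value at $m=0$ is less than $\Lambda$ as well. This contradiction proves \eqref{comp}.

Let $s_0,P_0$ correspond to $\rho_0$, so that $s_0(M)<R$ and $P_0(M)=0$. By \eqref{comp}, $s\le s_0<R$. Hence $P(M)=0$ too, and \eqref{comp} gives $s_0\le s$. So $s=s_0$, which means that $\rho=\rho_0$.
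\end{proof}

\section{Existence of Rotating White Dwarf Solutions}

A solution of \eqref{sol} satisfies
\begin{equation}\label{euler}
\nabla p(\rho)=\rho\,\nabla U_\rho+\ka^2\rho\,\nabla j .
\end{equation}
This is the steady Euler--Poisson system for the velocity $\ka\,\omega(r)(-x_2,x_1,0)$. The following is Theorem 4.1 of \cite{SW20}.

\begin{theorem}\label{main}
Assume \eqref{om1} and \eqref{om2}. Let $\K$ be the connected component of $(\rho_0,0,\alpha_0)$ in the set of solutions, with the topology of $C_c^1(\real^3)\times\real\times\real$. Then
\[
\sup\{\|\rho\|_\infty\mid(\rho,\ka,\alpha)\in\K\}=\infty
\quad\text{or}\quad
\sup\{|x|\mid\rho(x)>0,\ (\rho,\ka,\alpha)\in\K\}=\infty .
\]
\end{theorem}

The hypotheses on $\omega$ enter through one estimate.

\begin{lemma}\label{bounds}
Given $L,R_*>0$, there exist $\bar\ka>0$ and $R>R_*$ such that every solution with $\max\rho<L$ and support in $\{|x|\le R_*\}$ satisfies
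\begin{equation}\label{strict}
|\ka|<\bar\ka,\qquad \sup_{\real^3}u<h(L),\qquad \sup_{|x|\ge R}u<0 .
\end{equation}
\end{lemma}

\begin{proof}
The middle inequality restates $\max\rho<L$. Write $u=U_\rho-\ka^2(j_\infty-j)+\beta$, where $\beta=\alpha+\ka^2j_\infty$. For $t>R_*$ the density vanishes at $(t,0,0)$, so
\begin{equation}\label{far}
0\ge u(t,0,0)\ge\frac M{t+R_*}-\ka^2(j_\infty-j(t))+\beta .
\end{equation}
Letting $t\to\infty$ gives $\beta\le0$. At a point where $\rho>0$, we then get from \eqref{pot} that
\[
0<u\le2\pi LR_*^2-\ka^2(j_\infty-j(R_*)).
\]
So $|\ka|<\bar\ka$, where $\bar\ka^2=2\pi LR_*^2/(j_\infty-j(R_*))$. By \eqref{om2} we may fix $t>R_*$ such that
\[
\delta:=\frac M{t+R_*}-\bar\ka^2(j_\infty-j(t))>0 .
\]
Now \eqref{far} gives $\beta\le-\delta$. For $|x|\ge R:=R_*+2M/\delta$ we conclude that $u(x)\le M/(|x|-R_*)-\delta\le-\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
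Suppose that both suprema are finite. Lemma \ref{bounds} provides $L,R,\bar\ka$ such that \eqref{strict} holds throughout $\K$, the support of $\rho_0$ lies in $\{|x|<R\}$, and $\max\rho_0<L$. Define $X$ and $T$ with this $L$ and $R$. By Lemma \ref{map}, the set
\[
S=\{(\rho,\ka)\in X\times[0,\bar\ka]\mid T(\rho,\ka)=\rho\}
\]
is compact. To each point of $S$ attach the function $u=U_\rho+\ka^2j+\alpha(\rho,\ka)$. By \eqref{pot} and Lemma \ref{map}, it depends continuously on $(\rho,\ka)$, both uniformly on $\real^3$ and in $C^1(\overline B)$. Let $G\subset S$ be the set where \eqref{strict} holds. Let $Z\subset S$ be the set where it holds with $\le$ in place of each $<$. Then $G$ is open in $S$, $Z$ is compact, and $(\rho_0,0)\in G\subset Z$.

On $Z$ neither cutoff has any effect, so $\rho=f(u)$ in all of $\real^3$. Hence
\[
(\rho,\ka)\mapsto\big(f(u),\ka,\alpha(\rho,\ka)\big)
\]
maps $Z$ into the set of solutions. This map is continuous into $C^1_c(\real^3)\times\real^2$, because $f\in C^1$ and all the supports lie in $\overline B$. It therefore sends the component $\Gamma$ of $(\rho_0,0)$ in $Z$ into $\K$. It follows that $\Gamma\subset G$.

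By separation, there is a set $A$, open and closed in $Z$, with $\Gamma\subset A\subset G$. It is compact. It is also open in $G$, and hence in $S$. So $A$ and $S\setminus A$ are disjoint compact sets, and we can choose a continuous function
\[
\phi:X\times[0,\bar\ka]\to[0,\bar\ka],\qquad \phi=\bar\ka\ \text{ on }A,\qquad \phi=0\ \text{ on }S\setminus A .
\]
By Schauder's theorem, the map $(T,\phi)$ of $X\times[0,\bar\ka]$ into itself has a fixed point $(\rho,\ka)$, which must lie in $S$. If it is in $A$, then $\ka=\bar\ka$, contrary to $A\subset G$. If it is not in $A$, then $\ka=0$, and Lemma \ref{unique} gives $(\rho,\ka)=(\rho_0,0)\in A$. Both cases are impossible, and the theorem is proved.
\end{proof}

\section{Boundedness of the Densities}

For polytropes with exponent $\frac43<\gamma<2$, it is known to be the supports that become unbounded \cite{Wu}. We close by proving the same for white dwarfs. Inequality \eqref{hls} below is obtained by comparison with a steady state, in the manner of \cite{CCH}.

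\begin{prop}
There is a constant $C$, depending only on $\rho_0$, such that every solution satisfies $\|\rho\|_\infty\le C$. Consequently the second alternative in Theorem \ref{main} always holds.
\end{prop}

\begin{proof}
Let $D(\rho)=\frac12\int\rho\,U_\rho\,dx$. Take the scalar product of \eqref{euler} with $x$ and integrate. Since $\int\rho\,x\cdot\nabla U_\rho\,dx=-D(\rho)$ and $x\cdot\nabla j\ge0$, we get $3\int p(\rho)\,dx\le D(\rho)$.

Let $\rho_*$ be the symmetric decreasing rearrangement of $\rho$, and let $s(m)$ be the radius within which $\rho_*$ has mass $m$. Regard $\rho_*$ and $\rho_0$ each as a function of its own enclosed mass. H\"older's inequality gives
\[
\frac{4\pi}3s_0(m)^3=\int_0^m\frac{d\mu}{\rho_0}\le I(m)^{3/4}\Big(\frac{4\pi}3s(m)^3\Big)^{1/4},\qquad I(m):=\int_0^m\frac{\rho_*^{1/3}}{\rho_0^{4/3}}\,d\mu .
\]
That is, $1/s\le3I/(4\pi s_0^4)$. Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} gives $D(\rho)\le D(\rho_*)$. Using Newton's theorem, then Fubini's theorem and \eqref{lag} for $\rho_0$, we obtain
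\begin{equation}\label{hls}
D(\rho)\le\int_0^M\frac{m\,dm}{s(m)}\le3\int_0^M\frac{p(\rho_0)}{\rho_0^{4/3}}\,\rho_*^{1/3}\,d\mu\le3\theta\int_{\real^3}\rho^{4/3}\,dx,
\end{equation}
where $\theta=p(\rho_0(0))/\rho_0(0)^{4/3}<\frac14$ by \eqref{key}. The integrand in \eqref{eos} is at least $\sigma^3-\sigma^2$, so $p(\rho)\ge\frac14\rho^{4/3}-\frac13\rho$. Altogether,
\[
\Big(\frac14-\theta\Big)\int_{\real^3}\rho^{4/3}\,dx\le\frac M3 .
\]
The Hardy--Littlewood--Sobolev inequality $\|U_\rho\|_{L^{12}}\le c\|\rho\|_{L^{4/3}}$ \cite[Theorem 4.3]{LL} now bounds $U_\rho$ in $L^{12}$.

As in the proof of Lemma \ref{bounds}, $\beta\le0$. So $u\le U_\rho$, and $\rho\le f(U_\rho)\le(1+U_\rho)^3$. Thus $\rho$ is bounded in $L^4$ on unit balls, uniformly in their centers. Since $|y|^{-1}\in L^{4/3}_{loc}$, H\"older's inequality bounds
\[
U_\rho(x)\le M+\int_{|x-y|<1}\frac{\rho(y)}{|x-y|}\,dy
\]
uniformly in $x$. Hence $\rho\le(1+U_\rho)^3\le C$.
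\end{proof}

\end{document}
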